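\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem*{theoremstar}{Theorem $\star$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\dist}{dist}

\title{Actions of toral endomorphisms on invariant measures of positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be an ergodic $(\times p,\times p)$ invariant measure on $\T^2$ whose marginals have positive entropy, and let $m\neq n$ be independent of $p$. We prove that $\mu$ typical points equidistribute for Lebesgue measure under $(\times m,\times n)$, and for the product of Lebesgue measure and the second marginal under $(\times m,\times p)$. This removes the projection hypothesis and the size restrictions from a theorem of Algom. More generally, we determine exactly which pairs $A,B$ of surjective endomorphisms of $\T^d$, with $A$ ergodic, satisfy Host's equidistribution theorem for all measures of totally positive entropy. No commutation, irreducibility, hyperbolicity or diagonalizability is assumed. The equidistribution statements all follow from one theorem on linear recurrence sequences of characters.
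\end{abstract}

\section{Introduction}
For an integer $p\geq 2$, write $T_p$ for multiplication by $p$ on $\T=\R/\Z$. Integers $m,p\geq 2$ are independent, $m\not\sim p$, if they have no common positive power. Lebesgue measure on any torus is denoted by $\lambda$. Our aim is to find the general form, on $\T^d$, of the following result.

\begin{theoremstar}
If $m\not\sim p$ and $\mu$ is an ergodic $T_p$ invariant measure of positive entropy, then the $T_m$ orbit of $\mu$ almost every point equidistributes for $\lambda$.
\end{theoremstar}

This is due to Host \cite{Host95} for coprime $m$ and $p$, to Lindenstrauss \cite{Lin} when $p$ divides no power of $m$, and to Hochman and Shmerkin \cite{HS} in general. Hochman \cite{HocShort} later gave a short Fourier analytic proof. Meiri \cite{Meiri} replaced the powers $m^k$ by linear recurrence sequences subject to coprimality conditions.

In higher dimensions one has two endomorphisms $A,B$ of $\T^d$ and an ergodic $A$ invariant measure $\mu$, and one asks about the $B$ orbits of $\mu$ typical points. The closest earlier results are these.
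\begin{enumerate}
\item For diagonal $A,B$ with coprime corresponding entries, Meiri and Peres \cite{MP} obtained equidistribution after projecting to some non-trivial torus.

\item Host \cite{Host00} obtained equidistribution when $A$ is expanding, $\det A$ and $\det B$ are coprime, and $B$ is totally irreducible (every power of $B$ has irreducible characteristic polynomial).

\item Algom \cite{Alg21}, extending \cite{Alg20}, treated $A=T_p\times T_p$, with $B=T_m\times T_p$ for $m>p$ and $B=T_m\times T_n$ for $m>n>p$, where $m,n\not\sim p$. He assumed that $\dim\pi\mu<\dim\mu$ for some linear projection $\pi$ other than the two coordinate projections. He has since constructed ergodic measures of positive dimension with no such projection \cite{Alg26}.

\item Hochman has established a Host type theorem for toral endomorphisms, which we know only from the accounts in \cite{HocShort} and \cite[Section 1.4]{HocDense}. The settings described there are commuting pairs that act totally irreducibly with higher rank, and non-commuting pairs where $B$ is totally irreducible, satisfies expansion assumptions, and has eigenvalues multiplicatively independent of those of $A$.
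\end{enumerate}

As in \cite{HS}, we call $\mu$ \emph{pointwise generic} for $\rho$ under $B$ if the $B$ orbit of $\mu$ almost every point equidistributes for $\rho$. All measures are Borel probability measures, and $P_i$ is the $i$-th coordinate projection. Our first result strengthens the main theorem of \cite{Alg21}.

\begin{theorem}\label{Thm diag}
Let $\mu$ be an ergodic $T_p\times T_p$ invariant measure such that $P_1\mu$ has positive entropy, and let $m\not\sim p$.
\begin{enumerate}
\item Under $T_m\times T_p$, the measure $\mu$ is pointwise generic for $\lambda\times P_2\mu$.
\item If $P_2\mu$ also has positive entropy, $n\not\sim p$ and $n\neq m$, then under $T_m\times T_n$ it is pointwise generic for $\lambda\times\lambda$.
\end{enumerate}
More generally, let $\mu$ be invariant and ergodic under $A=T_{p_1}\times\dots\times T_{p_d}$, and let $1\leq l\leq d$. Suppose that for $1\leq i\leq l$ the measure $P_i\mu$ has positive entropy, $m_i\not\sim p_i$, and the pairs $(p_i,m_i)$ are distinct. Then for $\mu$ almost every $x$ the sequence $(T_{m_1}^kx_1,\dots,T_{m_l}^kx_l,A^kx)$ equidistributes for $\lambda\times\mu$ in $\T^l\times\T^d$.
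\end{theorem}

The projection hypothesis of \cite{Alg21} forces both marginals to have positive entropy (see \cite[Section 4.2]{Alg21}), so that theorem is a special case. Note that $m$ and $n$ may now be smaller than $p$. Measures on the diagonal show that $n\neq m$ is needed. Periodic marginals show that the entropy hypotheses cannot be dropped.

We turn to arbitrary non-singular $A,B\in M_d(\Z)$. Points are column vectors and characters are row vectors. For an $A$ invariant measure $\mu$ and an $A$ invariant rational subspace $W\subseteq\R^d$, let $h_\mu(W)$ be the entropy of the image of $\mu$ in the torus $\R^d/(W+\Z^d)$. There is a smallest $W$ with $h_\mu(W)=0$ (Claim \ref{Claim W}), which we denote by $W(\mu,A)$. For ergodic $\mu$, the \emph{entropy subspaces} of $\mu$ are the spaces $W(\nu,A^t)$, where $t\geq1$ and $\nu$ is an ergodic component of $\mu$ under $A^t$. We say that $\mu$ has \emph{totally positive entropy} if all of them equal $\R^d$. In other words, entropy is positive on every non-trivial toral factor, also after passing to a power. If $A$ is totally irreducible, this just means that $\mu$ has positive entropy.

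Write $E(A,\beta)=\{\ell\in\mathbb{C}^d:\ell A=\beta\ell\}$. We say that $B$ \emph{resonates} with $A$ if
\begin{equation}\label{Eq res matrix}
E(B^q,\beta)\cap\sum_{s\in\Z}E(A^s,\beta)\neq\{0\}\quad\text{for some } q\geq1 \text{ and } \beta\in\mathbb{C}.
\end{equation}

\begin{theorem}\label{Thm pairs}
Let $A,B\in M_d(\Z)$ be non-singular, and suppose that no eigenvalue of $A$ is a root of unity.
\begin{enumerate}
\item Suppose $B$ does not resonate with $A$. Then for every ergodic $A$ invariant measure $\mu$ of totally positive entropy, $(B^kx,A^kx)$ equidistributes for $\lambda\times\mu$ for $\mu$ almost every $x$.
\item Suppose $B$ resonates with $A$. Then there are ergodic $A$ invariant measures of totally positive entropy that are not pointwise generic for $\lambda$ under $B$. Their entropy can be taken arbitrarily close to $\htop(A)$.
\end{enumerate}
\end{theorem}

For $d=1$, condition \eqref{Eq res matrix} is multiplicative dependence, and we recover Theorem $\star$. For $d\geq 2$, part (1) applies even to some non-commuting pairs with equal spectra, such as $A=\left(\begin{smallmatrix}2&0\\0&3\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&2\\-1&4\end{smallmatrix}\right)$. When the eigenvalues are independent, less entropy is needed.

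\begin{theorem}\label{Thm indep}
Let $A,B\in M_d(\Z)$ be non-singular and satisfy one of the following:
\begin{enumerate}
\item[(a)] $\beta^q\neq\alpha^s$ for all $q\geq1$, $s\in\Z$, and all eigenvalues $\alpha$ of $A$ and $\beta$ of $B$.
\item[(b)] $AB=BA$, and the condition in (a) holds whenever $\alpha$ and $\beta$ belong to a common eigenvector.
\end{enumerate}
Let $\mu$ be an ergodic $A$ invariant measure, none of whose entropy subspaces lies in a proper rational subspace invariant under a positive power of $B$. Then $(B^kx,A^kx)$ equidistributes for $\lambda\times\mu$ for $\mu$ almost every $x$.
\end{theorem}

Suppose that $B$ is totally irreducible, or that $A,B$ commute and no pair $A^t,B^t$ preserves a proper non-zero rational subspace. Then the condition on $\mu$ says only that its entropy is positive. So Theorem \ref{Thm indep} covers the settings of items 2 and 4 above, with no expansion assumption.

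These results come from a statement about single characters. A sequence $(\xi_k)_{k\geq0}$ in $\Z^d$ is a \emph{linear recurrence} if $\xi_{k+l}=c_1\xi_{k+l-1}+\dots+c_l\xi_k$ for all $k$, where $c_i\in\Q$ and $c_l\neq0$. It \emph{resonates with $A$ on a subspace $W$} if there are $q\geq1$, $r\geq0$, and vectors $\eta_s\in\Q^d$, all but finitely many zero, such that
\begin{equation}\label{Eq res seq}
\xi_{qj+r}\,w=\sum_{s\in\Z}\eta_sA^{sj}w\quad\text{for all } j\geq0 \text{ and } w\in W.
\end{equation}

\begin{theorem}\label{Thm rec}
Let $A\in M_d(\Z)$ be non-singular and let $\mu$ be an ergodic $A$ invariant measure. Let $(\xi_k)$ be a linear recurrence in $\Z^d$ that does not resonate with $A$ on any entropy subspace of $\mu$. Then $(\xi_kx)$ is uniformly distributed modulo $1$ for $\mu$ almost every $x$.
\end{theorem}

We prove nothing about measures of zero entropy. Replacing ``positive entropy'' by ``non-atomic'', even in Theorem $\star$, would settle Furstenberg's $\times2,\times3$ conjecture.

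Let us describe the proof. As in \cite{HS,HocShort}, we condition on the past of the $A$ orbit and use orthogonality. This reduces the problem to bounding Fourier transforms of conditional measures. As in \cite{HocShort}, the bound comes from averaging over a curve of frequencies. Three further steps give the general case.
\begin{enumerate}
\item The conditional measures affinely span the whole unstable part of the entropy subspace (Proposition \ref{Prop span}). This takes the place of the projection hypothesis. It is in the spirit of the entropy inequalities of \cite{Lin,EL}.
\item Resonant terms that outrun all the others are replaced by weights measurable with respect to the remote past (Claim \ref{Claim add}). This adapts an argument of Derrien and Lesigne \cite{DL} for multiple ergodic averages, and it is what permits $m<p$.
\item The theorems of Dirichlet and Baker arrange the remaining frequencies along curves of controlled size (Claim \ref{Claim curves}). This handles complex eigenvalues, Jordan blocks and eigenvalues of modulus $1$ together.
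\end{enumerate}

\textbf{Organization} Section \ref{Sec pre} collects facts on entropy and exponential polynomials, and Section \ref{Sec cond} studies the conditional measures. Theorem \ref{Thm rec} is proved in Section \ref{Sec rec}, and the other three theorems in Section \ref{Sec apps}.

\section{Preliminaries}\label{Sec pre}
We write $e(t)=\exp(2\pi it)$. The letters $c,C$ denote positive constants that depend only on the fixed data and may change from line to line. We often use Kronecker's theorem: a non-zero algebraic integer that is not a root of unity has a Galois conjugate of modulus greater than $1$.

\subsection{Entropy of toral factors}\label{Sec entropy}
Fix a non-singular $A\in M_d(\Z)$ and an $A$ invariant measure $\mu$. We use three standard facts.
\begin{enumerate}
\item[(E1)] An equivariant homomorphism of tori lowers the entropy of an invariant measure by at most the topological entropy of its kernel \cite{LW}. The topological entropy of a toral endomorphism is $\sum\log^+|\alpha|$, summed over its eigenvalues \cite{Walters}.
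\item[(E2)] If $(a_n)_{n\in\Z}$ is a finite valued stationary process and $\mathcal{Y}$ is an invariant $\sigma$-algebra of zero entropy, then $H(a_1\mid a_{\leq0},\mathcal{Y})=H(a_1\mid a_{\leq0})$. This follows from Pinsker's formula, see \cite{Glasner}.
\item[(E3)] Let $z$ be a random point of a compact metric space, and $\mathcal{R}$ a finite partition whose boundaries are null for the law of $z$. If a $\sigma$-algebra $\mathcal{G}$ determines $z$ up to distance $\varepsilon$, then $H(\mathcal{R}(z)\mid\mathcal{G})=o(1)$ as $\varepsilon\to0$, at a rate depending only on $\mathcal{R}$ and the law of $z$. This follows from Fano's inequality.
\end{enumerate}

\begin{Claim}\label{Claim W}
There is a smallest invariant rational subspace $W$ with $h_\mu(W)=0$. No eigenvalue of $A|_W$ is a root of unity. Moreover, there is $h_*>0$ such that $h_\mu(W')\geq h_*$ for every invariant rational subspace $W'\subsetneq W$.
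\end{Claim}
\begin{proof}
The quotient torus of $W_1\cap W_2$ maps with finite kernel into the product of the quotient tori of $W_1$ and $W_2$. So $h_\mu(W_1\cap W_2)\leq h_\mu(W_1)+h_\mu(W_2)$ by (E1), and $W$ exists. For $t\geq1$, (E1) also gives $h_\mu((A^t-I)W)=0$. Hence $(A^t-I)W=W$, which is the second assertion.

Suppose $W_i\subsetneq W$ and $h_\mu(W_i)\to0$. The spaces $\bigcap_{j\geq i}W_j$ increase with $i$, so they eventually equal some $W'\subsetneq W$. Each is an intersection of at most $d$ of the $W_j$ with $j\geq i$. Thus $h_\mu(W')\leq d\sup_{j\geq i}h_\mu(W_j)\to0$, contradicting the minimality of $W$.
\end{proof}

Let $(\Omega,\PP,\sigma)$ be the natural extension of $(\T^d,\mu,A)$. Its points are the sequences $\omega=(x_n)_{n\in\Z}$ in $[0,1)^d$ with $x_{n+1}\equiv Ax_n \bmod \Z^d$, and $x_n\circ\sigma=x_{n+1}$. Define the integer vectors
\[
a_n=Ax_{n-1}-x_n\quad(n\in\Z),\qquad v_n=A^nx_0-x_n=\sum_{j=1}^nA^{n-j}a_j\quad(n\geq0).
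\]
The digits $a_n$ take finitely many values. We write $a_i^j=(a_i,\dots,a_j)$.

\begin{Claim}\label{Claim digits}
For every invariant rational subspace $W'$ and every $n\geq1$, we have $H(v_n\bmod W')\geq n\,h_\mu(W')$.
\end{Claim}
\begin{proof}
Suppose two points of $\Omega$ have the same $v_n\bmod W'$, and let $z$ be the image of $x_0-x_0'$ in $\R^d/W'$. Then $z$ and $A^nz$ are bounded independently of $n$. We bound the unstable part of $A^jz$ using time $n$, and the rest using time $0$. This gives $\max_{0\leq j\leq n}|A^jz|\leq Cn^d$.

The left hand side is a norm of $z$. In any normed space of dimension at most $d$, a ball of radius $Cn^d$ is covered by $Cn^C$ sets of diameter $1/n$. So $v_n\bmod W'$, together with a random variable taking at most $Cn^C$ values, determines the images of $x_0,\dots,x_n$ in the quotient torus up to distance $1/n$. Applying (E3) to arbitrarily fine partitions with null boundaries, we get $h_\mu(W')\leq\liminf\frac1nH(v_n\bmod W')$. Since $v_{n+m}=A^mv_n+v_m\circ\sigma^n$, the sequence $H(v_n\bmod W')$ is subadditive, so this limit is an infimum.
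\end{proof}

\subsection{Exponential polynomials}
Let $\mathcal{E}_D$ be the set of functions on $\R$ that solve an equation $\prod_{i=1}^D(\frac{d}{dt}-\vartheta_i)\psi=0$ with $\vartheta_i\in\mathbb{C}$, $|\vartheta_i|\leq1$.

\begin{theorem}[Tur\'an--Nazarov \cite{Naz}]\label{Thm TN}
There is an absolute constant $C$ with the following property. Let $\psi(t)=\sum_{i=1}^Dc_i\exp(\vartheta_it)$ with $c_i,\vartheta_i\in\mathbb{C}$, let $I$ be a bounded interval, and let $E\subseteq I$ have positive measure. Then
\[
\sup_I|\psi|\leq\exp\big(|I|\max_i|\operatorname{Re}\vartheta_i|\big)\,\big(C|I|/|E|\big)^{D-1}\sup_E|\psi|.
\]
\end{theorem}

So if $\psi\not\equiv0$ and $|I|\max|\operatorname{Re}\vartheta_i|\leq1$, then
\begin{equation}\label{Eq sublevel}
\big|\{t\in I:|\psi(t)|\leq\delta\sup_I|\psi|\}\big|\leq C\delta^{1/D}|I|\quad\text{for all }\delta>0.
\end{equation}
Solutions of a linear differential equation with given initial data depend continuously on the $\vartheta_i$. Therefore Theorem \ref{Thm TN} persists for repeated roots, and \eqref{Eq sublevel} holds on $I=[0,1]$ for all non-zero $\psi\in\mathcal{E}_D$.

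\begin{Claim}\label{Claim osc}
Let $\phi$ be real valued, with $\phi'\in\mathcal{E}_D$ and $\Lambda=\max_{[0,1]}|\phi'|\geq1$. Then $|\int_0^1e(\phi(t))dt|\leq C_D\Lambda^{-1/(6D)}$.
\end{Claim}
\begin{proof}
For $\psi\in\mathcal{E}_D$, the ratio $\max_{[0,1]}|\psi'|/\max_{[0,1]}|\psi|$ is a continuous function of the roots and of the normalized initial data. By compactness it is bounded, so $|\phi''|\leq C\Lambda$ on $[0,1]$. Put $h=\Lambda^{-2/3}$. By Taylor's formula, for $0\leq t\leq1-h$,
\[
\Big|\frac1h\int_t^{t+h}e(\phi(s))ds\Big|\leq C\Lambda h^2+\frac{1}{h|\phi'(t)|}.
\]
This is $O(\Lambda^{-1/6})$ unless $|\phi'(t)|\leq\Lambda^{5/6}$. By \eqref{Eq sublevel}, the exceptional $t$ have measure $O(\Lambda^{-1/(6D)})$. Integrating these short averages over $t\in[0,1-h]$ gives $\int_0^1e(\phi)+O(h)$, and the Claim follows.
\end{proof}

We also need a standard consequence of the theory of linear forms in logarithms.

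\begin{theorem}[Baker, see {\cite[Chapter 3]{Baker}}]\label{Thm Baker}
Given non-zero algebraic numbers $\gamma_1,\gamma_2$, there is $C$ such that for all $q,r\in\Z$, either $\gamma_1^q\gamma_2^r=1$ or $|\gamma_1^q\gamma_2^r-1|\geq(2+|q|+|r|)^{-C}$.
\end{theorem}

\section{On the conditional measures given the past}\label{Sec cond}
Call $A$ \emph{neat} if its eigenvalues generate a torsion free subgroup of $\mathbb{C}^*$. Every non-singular matrix has a neat power: raise it to the order of the torsion subgroup. In this section $A$ is neat, $\mu$ is ergodic, and $W=W(\mu,A)\neq\{0\}$. After a change of basis in $\Z^d$ we may assume $W=\R^{d'}\times\{0\}$.

\subsection{The filtration}
Write $\R^d=E^u\oplus E^c\oplus E^s$ according to the eigenvalues of modulus $>1$, $=1$ and $<1$, and correspondingly $x=x^u+x^c+x^s$. Put
\[
V=W\cap E^u.
\]
This space is non-zero by Claim \ref{Claim W} and Kronecker's theorem. For a linear form $\ell$, \emph{the symbol $\|\ell\|$ always denotes the norm of its restriction to $V$}. Thus $\|\ell A^{-n}\|\leq Ce^{-cn}\|\ell\|$ for $n\geq0$.

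Let $u_n$ be the orthogonal projection of $x_n$ to $V$. Let $\F_n$ be the $\sigma$-algebra generated by $a_{\leq n}$ and $x_n\bmod V$. Then $\F_n=\sigma^{-n}\F_0$, and $x_n-u_n$ is $\F_n$ measurable. Since $A$ is invertible on $\R^d/V$, the $\sigma$-algebra $\F_{n+1}$ is generated by $\F_n$ and $a_{n+1}$. Projecting the identity $x_0=A^{-j}(x_j+v_j)$ to $V$ gives
\begin{equation}\label{Eq u}
u_0=A^{-j}u_j+z_j\quad(j\geq0),\qquad\text{where } z_j\in V\text{ is }\F_j\text{ measurable}.
\end{equation}
We denote by $\PP_\omega$ the conditional measures of $\PP$ given $\F_0$.

Let $\mathcal{Y}$ be generated by all the $x_n\bmod W$, $n\in\Z$. By our choice of basis, $x_n\bmod W$ is just the image of $x_n$ in the quotient torus, so $\mathcal{Y}$ has zero entropy. Also $x_n\bmod W$ determines $x_{n+1}\bmod W$, so $\mathcal{Y}\subseteq\F_0$. Knowing $x_0\bmod V$ is the same as knowing $x_0\bmod W$, $x_0^c$ and $x_0^s$, and we have $x_0^s=-\sum_{j\leq0}A^{-j}a_j^s$. Hence $\F_0$ is generated by $a_{\leq0}$, $\mathcal{Y}$ and $x_0^c$.

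\begin{Claim}\label{Claim info}
Fix an integer $K\geq1$, and let $\mathcal{G}_n$ be generated by $\F_0$ and $a_{n+1}^{n+Kn}$. Then $H(a_1^n)-H(a_1^n\mid\mathcal{G}_n)=o(n)$.
\end{Claim}
\begin{proof}
Let $h_0=H(a_1\mid a_{\leq0})=\lim\frac1nH(a_1^n)$. We first show that $H(a_1\mid\F_0)=h_0$. Let $\mathcal{R}$ be a finite partition of $E^c$ whose boundaries are null for the law of $x_0^c$. Let $Q$ be the cell containing $x_0^c$ in a grid of mesh $n^{-d}$, so that $H(Q)=O(\log n)$. For $0\leq j\leq n$ we have $x_j^c=A^jx_0^c-v_j^c$, and $A^j|_{E^c}$ has norm $O(n^{d-1})$. So $Q$ and $a_{\leq j}$ determine $x_j^c$ up to distance $O(1/n)$. By (E2), the chain rule, stationarity and (E3),
\[
nh_0-O(\log n)\leq H(a_1^n\mid a_{\leq0},\mathcal{Y},Q)=\sum_{j=0}^{n-1}H(a_{j+1}\mid a_{\leq j},\mathcal{Y},Q)\leq nH(a_1\mid a_{\leq0},\mathcal{Y},\mathcal{R}(x_0^c))+o(n).
\]
Dividing by $n$, letting $n\to\infty$, and then refining $\mathcal{R}$, we get $H(a_1\mid\F_0)\geq h_0$. The reverse inequality is clear. It follows that
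\[
H(a_1^n\mid\mathcal{G}_n)\geq H(a_1^{n+Kn}\mid\F_0)-H(a_{n+1}^{n+Kn})=(n+Kn)h_0-Knh_0-o(n)=H(a_1^n)-o(n).\qedhere
\]
\end{proof}

\subsection{The conditional measures span $V$}

\begin{Proposition}\label{Prop span}
For almost every $\omega$, the law of $u_0$ under $\PP_\omega$ is not carried by a proper affine subspace of $V$.
\end{Proposition}

A priori such a subspace could rotate with $\omega$. The next Claim lets us compare it with a fixed one.

\begin{Claim}\label{Claim Grass}
Let $\nu$ be an ergodic $A$ invariant measure on the Grassmannian of $m$ dimensional subspaces of $V$, where $m<\dim V$. Then there is an $A$ invariant subspace $V'\subsetneq V$ such that
\[
\nu\{F:\dist(v,F)<\delta\dist(v,V')\}\leq C\delta^c\quad\text{for all } v\in V \text{ and } \delta>0.
\]
\end{Claim}
\begin{proof}
If $m=0$, take $V'=\{0\}$. Otherwise, choose $F_0$ that is recurrent and generic for $\nu$, and represent it by a unit vector $w\in\bigwedge^mV$. By the Jordan form, every limit point of $A^jw/|A^jw|$ as $j\to+\infty$ is a sum of complex eigenvectors of $\bigwedge^mA$ whose eigenvalues have the same modulus. By recurrence, $w$ itself has this form: $w=w_1+\dots+w_l$, with distinct eigenvalues $\gamma_1,\dots,\gamma_l$ of equal modulus. Put
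\[
V'=\bigcap_{j\in\Z}A^jF_0=\{v\in V:v\wedge w_i=0\text{ for all } i\}.
\]
Then $\max_i|v\wedge w_i|$ is a norm on $V/V'$, so it is at least $c\dist(v,V')$.

Let $\mathbb{G}\subseteq(S^1)^l$ be the closed group generated by $\gamma=(\gamma_i/\gamma_1)_{i\leq l}$. Its dual is isomorphic to the group generated by the $\gamma_i/\gamma_1$, which is torsion free because $A$ is neat. So $\mathbb{G}$ is a torus. Consider the continuous function
\[
f_v(g)=\Big|\sum_ig_i\,v\wedge w_i\Big|\Big/\Big|\sum_ig_iw_i\Big|,\qquad g\in\mathbb{G}.
\]
We have $\dist(v,A^jF_0)=f_v(\gamma^j)$. As $F_0$ is generic, the law of $\dist(v,F)$ under $\nu$ is the law of $f_v$ under Haar measure.

The denominator of $f_v$ is bounded. The $g_i$ are distinct characters of $\mathbb{G}$, so some coordinate $\psi(g)=\sum c_ig_i$ of the vector in the numerator satisfies $\sup_{\mathbb{G}}|\psi|\geq\max|c_i|\geq c\dist(v,V')$. Along a dense one parameter subgroup of $\mathbb{G}$, the function $\psi$ is a sum of $l$ exponentials with imaginary exponents. Apply \eqref{Eq sublevel} on $[0,T]$ and let $T\to\infty$. Since the subgroup equidistributes, the set $\{|\psi|<\delta\sup_{\mathbb{G}}|\psi|\}$ has Haar measure $O(\delta^{1/l})$, as required.
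\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop span}]
Let $V_\omega\subseteq V$ be the range of the covariance matrix of $u_0$ under $\PP_\omega$. It is the direction of the smallest affine subspace carrying the law of $u_0$. That affine subspace almost surely also carries the conditional law of $u_0$ given $\F_1$. So \eqref{Eq u} gives $A^{-1}V_{\sigma\omega}\subseteq V_\omega$. By ergodicity $\dim V_\omega$ is almost surely constant, and hence $V_{\sigma\omega}=AV_\omega$. Suppose that $V_\omega\neq V$, and let $V'$ be the subspace that Claim \ref{Claim Grass} assigns to the law of $V_\omega$.

Fix $C_1>0$ such that $|v_n|\leq R/2$ for all $n\geq 1$, where $R=e^{C_1n}$. Let $\mathcal{B}_n=\{v\in W\cap\Z^d:|v|\leq R\}$, and note that $v^u\in V$ for $v\in\mathcal{B}_n$. Define
\[
W_n=\operatorname{span}\{A^iv:\ 0\leq i<d,\ v\in\mathcal{B}_n,\ \dist(v^u,V')\leq R^{-d}\}.
\]
This subspace is rational, and it is invariant by the Cayley--Hamilton theorem. The spanning vectors have norm $O(R)$. They lie within $O(R^{-d})$ of $V'\oplus(W\cap(E^c\oplus E^s))$, which is a proper subspace of $W$. So the determinant of any $d'$ of them is an integer of size $O(R^{d'-1-d})=O(1/R)$, and it vanishes for large $n$. Thus $W_n\subsetneq W$, and Claims \ref{Claim W} and \ref{Claim digits} give
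\begin{equation}\label{Eq lower}
H(v_n\bmod W_n)\geq nh_*\quad\text{for all large } n.
\end{equation}

Let $\Omega_n\in\F_0$ be the event that $\dist(v^u,A^nV_\omega)\geq R^{-C_2}\dist(v^u,V')$ for all $v\in\mathcal{B}_n$. The subspace $A^nV_\omega$ has the same law as $V_\omega$. By Claim \ref{Claim Grass} and a union bound, we may fix $C_2$ so that $\PP(\Omega_n)\to1$.

Now let $\omega,\omega'$ be conditionally independent samples given $\mathcal{G}_n$, with $K$ to be chosen. Almost surely $x_0-x_0'\in V_\omega$, and $x_n-x_n'\in W$ because $\mathcal{Y}\subseteq\F_0$. So
\[
v:=v_n-v_n'=A^n(x_0-x_0')-(x_n-x_n')\in\mathcal{B}_n.
\]
The two points share the digits $a_{n+1}^{n+Kn}$, so $A^{Kn}(x_n-x_n')=x_{n+Kn}-x'_{n+Kn}$ is bounded. Therefore
\[
\dist(v^u,A^nV_\omega)\leq|(x_n-x_n')^u|\leq Ce^{-cKn},
\]
with $c,C$ independent of $K$. Fix $K$ so that this is at most $R^{-C_2-d}$ for large $n$. Then $v\in W_n$ on $\Omega_n$. In other words, on $\Omega_n$ the variable $v_n\bmod W_n$ is determined by $\mathcal{G}_n$. Since $v_n$ takes $e^{O(n)}$ values,
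\[
H(v_n\bmod W_n\mid\mathcal{G}_n)\leq(1-\PP(\Omega_n))\cdot O(n)=o(n).
\]
But $v_n\bmod W_n$ is a function of $a_1^n$, so by Claim \ref{Claim info} its mutual information with $\mathcal{G}_n$ is $o(n)$. Thus $H(v_n\bmod W_n)=o(n)$, contradicting \eqref{Eq lower}.
\end{proof}

\subsection{Fourier decay on average along curves}
Stationarity turns Proposition \ref{Prop span} into a power bound.

\begin{Claim}\label{Claim slab}
There are $b>0$ and events $G_M\in\F_M$, $M\geq1$, such that:
\begin{enumerate}
\item For every $K$ and almost every $\omega$, if $M$ is large enough then $\sigma^n\omega\in G_M$ for all $|n|\leq KM$.
\item For every $M$ and every non-zero $\ell\in V^*$, almost surely
\[
\sup_{t\in\R}\PP_\omega\big(G_M\cap\{|\ell u_0-t|<e^{-bM}\|\ell\|\}\big)\leq Ce^{-cM},
\]
where $c,C$ do not depend on $M,\ell,\omega$.
\end{enumerate}
\end{Claim}
\begin{proof}
By Proposition \ref{Prop span}, there is $G\in\F_0$ with $\PP(G)>1/2$ on which the least eigenvalue of the conditional covariance matrix of $u_0$ is bounded away from $0$. Since $|u_0|\leq\sqrt d$, there is $0<\varepsilon<1$ such that
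\begin{equation}\label{Eq one step}
\PP_\omega(|\ell u_0-t|\leq3\varepsilon\|\ell\|)\leq1-\varepsilon\quad\text{for all }\omega\in G,\ \ell\in V^*\setminus\{0\},\ t\in\R.
\end{equation}
Let $G_M=\{\sum_{j=0}^{M-1}\one_G\circ\sigma^j\geq M/2\}$. Part (1) follows from the ergodic theorem for $\sigma$ and $\sigma^{-1}$.

For part (2), choose $b$ so that $e^{-bM}\|\ell\|\leq\varepsilon\|\ell A^{-j}\|$ for all $\ell$ and all $0\leq j<M$. Choose $L\geq1$ so that $|A^{-L}u|\leq\varepsilon$ whenever $u\in V$ and $|u|\leq\sqrt d$. The intervals in (2) are open, so it suffices to treat each rational $t$. Let $S=\{|\ell u_0-t|<e^{-bM}\|\ell\|\}$, and for $0\leq j<M$ put
\[
S_j=\{|\ell z_{j+L}-t|\leq2\varepsilon\|\ell A^{-j}\|\}\in\F_{j+L}.
\]
By \eqref{Eq u} we have $|\ell u_0-\ell z_{j+L}|\leq\varepsilon\|\ell A^{-j}\|$, so
\[
S\subseteq S_j\subseteq\{|\ell A^{-j}u_j+\ell z_j-t|\leq3\varepsilon\|\ell A^{-j}\|\}.
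\]
By \eqref{Eq one step} and stationarity, the $\F_{j+L}$ measurable variable $\one_{S_j}(1-\varepsilon)^{-\one_G\circ\sigma^j}$ has conditional expectation at most $1$ given $\F_j$. Hence the product of these variables over the $j$ in one residue class modulo $L$ has conditional expectation at most $1$ given $\F_0$. On $S\cap G_M$, one of these $L$ products is at least $(1-\varepsilon)^{-M/(2L)}$. So $\PP_\omega(S\cap G_M)\leq L(1-\varepsilon)^{M/(2L)}$.
\end{proof}

For integers $D,J$, a \emph{$(D,J)$-curve} is a map $Z:[0,1]\to V^*$ such that $t\mapsto Z'(t)u$ is in $\mathcal{E}_D$ for every $u\in V$, and
\[
J^{1/4}\leq\max_{[0,1]}\|Z'\|\leq J^{1/2}.
\]
Note that a translate of a $(D,J)$-curve is again one.

\begin{Claim}\label{Claim Fourier}
Fix $D$. Let $J$ be large, $M=\lfloor\log J/(8b)\rfloor$, let $Z$ be a $(D,J)$-curve, and let $g$ be measurable with $|g|\leq\one_{G_M}$. Then, with constants independent of $J,Z,g$,
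\[
\frac1J\sum_{j=0}^{J-1}\E\big|\E\big(g\cdot e(Z(j/J)u_0)\mid\F_0\big)\big|\leq CJ^{-c}.
\]
\end{Claim}
\begin{proof}
Let $\omega,\omega'$ be conditionally independent samples given $\F_0$, and put $\phi(t)=Z(t)(u_0-u_0')$. By Cauchy--Schwarz, the square of the left hand side is at most
\[
\E\Big(\one_{G_M}(\omega)\Big|\frac1J\sum_{j=0}^{J-1}e(\phi(j/J))\Big|\Big)\leq\E\Big(\one_{G_M}(\omega)\Big|\int_0^1e(\phi(t))dt\Big|\Big)+CJ^{-1/2}.
\]
Choose $\ell=Z'(t_0)$ with $\|\ell\|\geq J^{1/4}$, so that $e^{-bM}\|\ell\|\geq J^{1/8}$. By Claim \ref{Claim slab}, the event that $\omega\in G_M$ and $|\ell(u_0-u_0')|<J^{1/8}$ has probability at most $CJ^{-c}$. When $|\ell(u_0-u_0')|\geq J^{1/8}$, Claim \ref{Claim osc} bounds the integral by $CJ^{-c}$.
\end{proof}

\section{On the proof of Theorem \ref{Thm rec}}\label{Sec rec}

\subsection{Separating the resonant terms}\label{Sec sep}
Non-zero integer multiples of $(\xi_k)$ satisfy the same hypothesis. So by Weyl's criterion it suffices to prove that
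\begin{equation}\label{Eq goal}
\frac1N\sum_{k=1}^Ne(\xi_kx)\to0\quad\text{for }\mu\text{ almost every } x.
\end{equation}
Resonance with a power of $A$ implies resonance with $A$. Passing to a power and to an ergodic component, we may therefore assume that $A$ is neat. From now on we use only that $(\xi_k)$ does not resonate with $A$ on $W=W(\mu,A)$. In particular $W\neq\{0\}$.

Let $U$ be the unipotent factor in the Jordan decomposition of $A|_W$. Then $U^t=\exp(t\log U)$ is a polynomial in $t$. There is a unique finite expansion
\begin{equation}\label{Eq expansion}
\xi_k|_W=\sum_{\alpha,\beta}\beta^kQ_{\alpha\beta}(k).
\end{equation}
Here $\alpha$ runs over the eigenvalues of $A|_W$, the roots $\beta$ are non-zero algebraic numbers, and $Q_{\alpha\beta}$ is a polynomial with values in the generalized $\alpha$-eigenspace of $A$ in $W^*\otimes\mathbb{C}$. Thus $Q_{\alpha\beta}(k)A^n=\alpha^nQ_{\alpha\beta}(k)U^n$. The coefficients are algebraic and the $\xi_k$ are rational. So by uniqueness, a Galois automorphism that sends $(\alpha,\beta)$ to $(\alpha',\beta')$ sends $Q_{\alpha\beta}$ to $Q_{\alpha'\beta'}$.

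We may treat each residue class of $k$ modulo a fixed integer $q_0$ separately. This preserves non-resonance and replaces each root $\beta$ by $\beta^{q_0}$. No $\alpha$ is a root of unity, so after a suitable choice of $q_0$ we may assume:
\begin{enumerate}
\item[(R1)] No ratio of two distinct roots $\beta$ is a root of unity.
\item[(R2)] Each pair $(\alpha,\beta)$ is either multiplicatively independent, or satisfies $\beta=\alpha^s$ for a unique $s\in\Z$.
\end{enumerate}
The pairs with $\beta=\alpha^s$ contribute $\eta_s(k)A^{sk}$ to \eqref{Eq expansion}, where
\[
\eta_s(k)=\sum_\alpha Q_{\alpha,\alpha^s}(k)U^{-sk}
\]
is a polynomial in $k$. Its constant term $\eta_s(0)$ is Galois invariant. So it is the restriction to $W$ of some $\chi_s\in\Q^d$, and we may take $\chi_s=0$ for all but finitely many $s$.

We may even assume that $\chi_s\in\Z^d$. Indeed, let $t$ be a common denominator, and let $\mu'$ be an ergodic $A$ invariant measure whose image under $x\mapsto tx$ is $\mu$. By (E1), $W(\mu',A)=W$. Moreover, \eqref{Eq goal} for $\mu$ and $(\xi_k)$ is the same statement as \eqref{Eq goal} for $\mu'$ and $(t\xi_k)$.

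By non-resonance, the rational sequence $\xi_k'=\xi_k-\sum_s\chi_sA^{sk}$ does not vanish identically on $W$. The set of pairs that occur in its expansion \eqref{Eq expansion} is therefore non-empty and Galois invariant. By Kronecker's theorem it contains a pair with $|\alpha|>1$. Define the \emph{speed} of a pair with $|\alpha|>1$ to be $\log|\beta|/\log|\alpha|$. Let $\tau\in\R$ be the largest speed of a pair that occurs in $(\xi_k')$; it may be zero or negative. Put
\[
\zeta_k=\xi_k-\sum_{s>\tau}\chi_sA^{sk}.
\]
We now use the notation of Section \ref{Sec cond}. In the expansion of $\zeta_k$, the terms of speed greater than $\tau$ agree with those of $\xi_k'$, so they vanish. Terms with $|\alpha|\leq1$ vanish on $V$. So, as forms on $V$,
\begin{equation}\label{Eq zeta}
\zeta_kA^{-n}=\sum_{|\alpha|>1,\ |\beta|\leq|\alpha|^\tau}\beta^k\alpha^{-n}Q_{\alpha\beta}(k)U^{-n}.
\end{equation}
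Let $\mathcal{S}$ be the set of pairs of speed exactly $\tau$ with $Q_{\alpha\beta}\neq0$. By (R2) and the definition of $\tau$, one of the following holds:
\begin{enumerate}
\item[(I)] $\mathcal{S}$ contains a multiplicatively independent pair $(\alpha_0,\beta_0)$.
\item[(II)] $\tau\in\Z$, every pair in $\mathcal{S}$ has $\beta=\alpha^\tau$, and the polynomial $\eta_\tau(k)|_V$ is not constant.
\end{enumerate}

The $\zeta_k$ lie in the group $\Gamma=\bigcup_{t\geq0}\Z^dA^{-t}$. Each $\zeta\in\Gamma$ defines a function $e_\zeta=e(\zeta A^tx_{-t})$ on $\Omega$, which does not depend on $t$ once $t$ is large. We have $e_{\zeta+\zeta'}=e_\zeta e_{\zeta'}$ and $e_{\zeta A^n}=e_\zeta\circ\sigma^n$. For $-t\leq n$, the vector $x_{-t}-A^{-t-n}u_n$ is $\F_n$ measurable. Hence for every $n\in\Z$,
\begin{equation}\label{Eq char}
e_\zeta=Y_{\zeta,n}\cdot e(\zeta A^{-n}u_n),\qquad\text{where } Y_{\zeta,n}\text{ is }\F_n\text{ measurable and }|Y_{\zeta,n}|=1.
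\end{equation}
Say that a sequence $(\rho_k)$ in $\Gamma$ has \emph{speed at most $t$} if $\|\rho_kA^{-\lfloor tk\rfloor}\|\leq Ck^C$ for $k\geq1$. In that case,
\begin{equation}\label{Eq approx}
|e_{\rho_k}-Y_{\rho_k,n}|\leq Ck^Ce^{-c(n-tk)}\quad\text{whenever } n\geq tk.
\end{equation}
By \eqref{Eq zeta}, $(\zeta_k)$ has speed at most $\tau$.

Let $\mathcal{T}=\bigcap_n\F_n$, which is a $\sigma$ invariant $\sigma$-algebra. Say that $(\rho_k)$ is \emph{good} if $\frac1N\sum_{k=1}^Nf_ke_{\rho_k}\to0$ almost surely, for every sequence of $\mathcal{T}$ measurable functions with $|f_k|\leq1$.

\begin{Claim}\label{Claim add}
Let $(\rho_k)$ be good and of speed at most $t$. Let $s>t$ be an integer and $\chi\in\Z^d$. Then $(\rho_k+\chi A^{sk})$ is good and of speed at most $s$.
\end{Claim}
\begin{proof}
The bound on the speed is clear. If $s=0$, the averages are only multiplied by $e_\chi$, so assume $s\neq0$. For $L\geq1$ write
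\[
e_\chi=\E(e_\chi\mid\mathcal{T})+\Delta_L+R_L,\qquad\Delta_L=\E(e_\chi\mid\F_L)-\E(e_\chi\mid\F_{-L}).
\]
By \eqref{Eq char} and the reverse martingale theorem, $\E|R_L|\to0$. We insert this decomposition into $\frac1N\sum f_ke_{\rho_k}\cdot(e_\chi\circ\sigma^{sk})$ and consider the three resulting averages.

The first tends to $0$ because $(\rho_k)$ is good. In the second, by \eqref{Eq approx} we may replace $e_{\rho_k}$ by $Y_{\rho_k,sk-L}$. The $k$-th term is then $\F_{sk+L}$ measurable and has zero conditional expectation given $\F_{sk-L}$. So the terms are uniformly bounded, and orthogonal when their indices differ by at least $2L$. By the strong law for orthogonal sequences, this average tends to $0$ almost surely. For the third, the ergodic theorem for $\sigma^s$ shows that the limit superior of its modulus has expectation at most $\E|R_L|$. Now let $L\to\infty$.
\end{proof}

\begin{Proposition}\label{Prop good}
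The sequence $(\zeta_k)$ is good.
\end{Proposition}

\noindent\textbf{Proof of Theorem \ref{Thm rec} assuming Proposition \ref{Prop good}} Add the terms $\chi_sA^{sk}$ with $s>\tau$ back to $\zeta_k$, one at a time and in increasing order of $s$. By Claim \ref{Claim add}, $(\xi_k)$ is good. Taking $f_k=1$ gives \eqref{Eq goal}. \qed

\subsection{Arranging the frequencies along curves}

\begin{Claim}\label{Claim curves}
There are constants $\kappa,K,D>0$ such that the following holds for all large $N$, with $J=\lfloor N^\kappa\rfloor$. There is a set $I_N\subseteq\{1,\dots,N\}$ of size $N-O(\sqrt N)$, which is a disjoint union of progressions $\{k_0+jq:0\leq j<J\}$, and a function $n:I_N\to\Z$, such that:
\begin{enumerate}
\item $|n(k)-\lfloor\tau k\rfloor|\leq K\log N$. If $\tau=0$, then $n(k)$ is constant on each progression.
\item For each progression there is a $(D,J)$-curve $Z$ with $\|\zeta_kA^{-n(k)}-Z(j/J)\|\leq1/N$ for $k=k_0+jq$, $0\leq j<J$.
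\end{enumerate}
\end{Claim}
\begin{proof}
Let $\kappa=1/(8(|\mathcal{S}|+1))$. We first choose integers $1\leq q\leq N^{1/4}$ and $r$ such that
\begin{equation}\label{Eq Dirichlet}
|q\tau-r|\leq1/J,\qquad\beta^q\alpha^{-r}=\exp(\vartheta_{\alpha\beta}/J)\ \text{ with }|\vartheta_{\alpha\beta}|\leq1\quad\text{for all }(\alpha,\beta)\in\mathcal{S}.
\end{equation}
In case (II), take $q=1$ and $r=\tau$. In case (I), fix logarithms and write $\log\beta-\tau\log\alpha=2\pi i\theta_{\alpha\beta}$, where $\theta_{\alpha\beta}$ is real. By Dirichlet's theorem there is $q\leq N^{1/4}$ such that $q\tau$ and all the $q\theta_{\alpha\beta}$ are within $O(N^{-2\kappa})$ of integers. Let $r$ be the integer nearest to $q\tau$. Since $\beta^q\alpha^{-r}=e(q\theta_{\alpha\beta})\exp((q\tau-r)\log\alpha)$, we get \eqref{Eq Dirichlet}.

Cut the integers in $[\sqrt N,N]$ into blocks of length $qJ\leq\sqrt N$, discard the remainder, and split each block into $q$ progressions of step $q$. This defines $I_N$. Fix a progression with first term $k_0$, put $n_0=\lfloor\tau k_0\rfloor$, and define
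\[
Z_0(t)=\sum_{(\alpha,\beta)\in\mathcal{S}}\beta^{k_0}\alpha^{-n_0}\exp(\vartheta_{\alpha\beta}t)\,Q_{\alpha\beta}(k_0+tJq)\,U^{-n_0-tJr}\Big|_V.
\]
Complex conjugation permutes the terms, so $Z_0$ takes values in $V^*$. The polynomial factors have bounded degree, so $t\mapsto Z_0'(t)u$ is in $\mathcal{E}_D$ for a fixed $D$. Also, $Z_0(j/J)$ is exactly the contribution of $\mathcal{S}$ to \eqref{Eq zeta} at $(k,n)=(k_0+jq,n_0+jr)$. We claim that
\begin{equation}\label{Eq size}
N^{-C}\leq\max_{[0,1]}\|Z_0'\|\leq N^C.
\end{equation}
The upper bound holds because $1\leq|\beta^{k_0}\alpha^{-n_0}|\leq|\alpha|$. In case (II) we have $Z_0(t)=\eta_\tau(k_0+tJ)|_V$. The lower bound then holds because $\eta_\tau'|_V$ is a fixed non-zero polynomial and $k_0\geq\sqrt N$.

In case (I), put $\gamma_\beta=\beta^q\alpha_0^{-r}$ for $(\alpha_0,\beta)\in\mathcal{S}$, and $\gamma=\gamma_{\beta_0}$. The projection of $Z_0(j/J)$ to the generalized $\alpha_0$-eigenspace has the form
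\[
y(j)=\sum_\beta\gamma_\beta^jR_\beta(j),
\]
where the $R_\beta$ are polynomials of degree less than $D$ (increase $D$ if necessary). We have $\|R_{\beta_0}(0)\|\geq N^{-C}$, since $\|Q_{\alpha_0\beta_0}(k_0)\|\geq c$ and $U^{n_0}$ has norm at most $N^C$. By independence, (R1) and Theorem \ref{Thm Baker},
\[
|\gamma-1|\geq N^{-C},\qquad|\gamma-\gamma_\beta|\geq N^{-C}\quad(\beta\neq\beta_0).
\]
Let $\mathsf{S}$ be the shift $j\mapsto j+1$ acting on sequences. Then
\begin{equation}\label{Eq shift}
\prod_{\beta\neq\beta_0}(\mathsf{S}-\gamma_\beta)^D(\mathsf{S}-1)\,y(j)=\gamma^j\widetilde R(j),\qquad\widetilde R=\prod_{\beta\neq\beta_0}(\gamma\mathsf{S}-\gamma_\beta)^D(\gamma\mathsf{S}-1)R_{\beta_0}.
\end{equation}
Give polynomials of degree less than $D$ the norm $\max_{0\leq j<D}\|R(j)\|$. On this space $\mathsf{S}-1$ is nilpotent. So each factor $\gamma\mathsf{S}-\gamma'=(\gamma-\gamma')+\gamma(\mathsf{S}-1)$ in \eqref{Eq shift} has an inverse of norm at most $N^C$. Hence $\|\widetilde R(j)\|\geq N^{-C}$ for some $0\leq j<D$. By \eqref{Eq shift}, $\|y(i+1)-y(i)\|\geq N^{-C}$ for some $0\leq i\leq C$. The lower bound in \eqref{Eq size} follows by the mean value inequality.

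Finally we rescale. Let $\Lambda(L)=\max_{[0,1]}\|Z_0'A^L\|$ for $L\in\Z$. We have $\Lambda(L+1)\leq C\Lambda(L)$. For $L\geq0$ we also have $\Lambda(L)\geq ce^{cL}\Lambda(0)$ and $\Lambda(-L)\leq Ce^{-cL}\Lambda(0)$. By \eqref{Eq size} there is $L$ with $|L|\leq C\log N$ and $J^{1/4}\leq\Lambda(L)\leq J^{1/2}$. Set
\[
Z=Z_0A^L,\qquad n(k_0+jq)=n_0+jr-L.
\]
Part (1) follows from $|q\tau-r|\leq1/J$, which also forces $r=0$ when $\tau=0$. For part (2), the difference $\zeta_kA^{-n(k)}-Z(j/J)$ consists of the terms of \eqref{Eq zeta} of speed less than $\tau$. Since $k\geq\sqrt N$, their norm is at most $N^Ce^{-c\sqrt N}\leq 1/N$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop good}}
Fix $\mathcal{T}$ measurable functions $f_k$ with $|f_k|\leq1$. For large $N$, take $J$, $I_N$ and $n(k)$ from Claim \ref{Claim curves}, and let $M=\lfloor\log J/(8b)\rfloor$. For $k\in I_N$ define
\[
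g_k=\one_{G_M}\circ\sigma^{n(k)}\quad\text{if }\tau\neq0,\qquad\qquad g_k=g:=\prod_{|n|\leq K\log N}\one_{G_M}\circ\sigma^n\quad\text{if }\tau=0.
\]
Put $X_k=g_kf_ke_{\zeta_k}$, and
\[
S_N=\frac1N\sum_{k=1}^Nf_ke_{\zeta_k},\qquad S_N'=\frac1N\sum_{k\in I_N}X_k.
\]

We first check that $S_N-S_N'\to0$ almost surely. Choose $K'$ with $K\log N\leq K'M$ for all large $N$. Let $\Omega(M_0)$ be the set of $\omega$ such that $\sigma^n\omega\in G_{M'}$ for all $M'\geq M_0$ and $|n|\leq K'M'$. By Claim \ref{Claim slab}, $\PP(\Omega(M_0))\to1$ as $M_0\to\infty$. Once $M\geq M_0$, we have $g_k(\omega)=1$ whenever $\sigma^{\lfloor\tau k\rfloor}\omega\in\Omega(M_0)$. This settles the case $\tau=0$. If $\tau\neq0$, the ergodic theorem shows that the other $k$ almost surely have upper density at most $(1+|\tau|)(1-\PP(\Omega(M_0)))$, which is arbitrarily small.

It now suffices to show that
\begin{equation}\label{Eq L2}
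\E|S_N'|^2\leq CN^{-c}.
\end{equation}
Indeed, by Borel--Cantelli, $S_N'\to0$ almost surely along $N_i=\lfloor i^{2/c}\rfloor$, and hence so does $S_N$. As $N_{i+1}/N_i\to1$ and the summands are bounded, $S_N\to0$ almost surely.

\medskip
\noindent\textbf{The case $\tau\neq0$} Suppose that $k,k'\in I_N$ and $\tau(k-k')\geq K_1\log N$, where $K_1$ is a large constant. Then $n(k')+M\leq n(k)$, so $g_{k'}$ is $\F_{n(k)}$ measurable. By \eqref{Eq approx}, $X_{k'}$ is within $1/N$ of an $\F_{n(k)}$ measurable function bounded by $1$. Conditioning on $\F_{n(k)}$, and using \eqref{Eq char} and stationarity, we get
\[
|\E X_k\overline{X_{k'}}|\leq\E\big|\E\big(\one_{G_M}\cdot e(\zeta_kA^{-n(k)}u_0)\mid\F_0\big)\big|+1/N.
\]
The right hand side does not depend on $k'$. By Claims \ref{Claim curves} and \ref{Claim Fourier}, its average over $k$ in any one progression is $O(J^{-c})$. The pairs with $\tau(k'-k)\geq K_1\log N$ are symmetric, and only $O(N\log N)$ pairs remain. This proves \eqref{Eq L2}.

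\medskip
\noindent\textbf{The case $\tau=0$} Fix $k'\in I_N$ and a progression, and let $n$ be the constant value of $n(k)$ on it. By \eqref{Eq char} and stationarity, for $k$ in this progression,
\[
|\E X_k\overline{X_{k'}}|\leq\E\big|\E\big((g\circ\sigma^{-n})\cdot e((\zeta_k-\zeta_{k'})A^{-n}u_0)\mid\F_0\big)\big|.
\]
Here $0\leq g\circ\sigma^{-n}\leq\one_{G_M}$. Apply Claim \ref{Claim Fourier} to the translated curve $Z-\zeta_{k'}A^{-n}$. It shows that the average over the progression is $O(J^{-c})$, uniformly in $k'$. This again proves \eqref{Eq L2}, and completes the proof of Proposition \ref{Prop good} and of Theorem \ref{Thm rec}. \qed

\section{On the proofs of Theorems \ref{Thm diag}, \ref{Thm pairs} and \ref{Thm indep}}\label{Sec apps}
The characters of $\T^d\times\T^d$, evaluated at $(B^kx,A^kx)$, are $e((\xi B^k+\eta A^k)x)$ with $\xi,\eta\in\Z^d$. When $\xi=0$, the ergodic theorem gives the required limit. When $\xi\neq0$, we need the averages to tend to $0$. The sequence $\xi B^k+\eta A^k$ is a linear recurrence. The term $\eta A^k$ has no effect on resonance, since $\eta A^{qj+r}=(\eta A^r)A^{qj}$. So by Theorem \ref{Thm rec} it suffices to check, for each relevant $\xi\neq0$, that
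\begin{equation}\label{Eq check}
(\xi B^k)\text{ does not resonate with } A\text{ on any entropy subspace of }\mu.
\end{equation}

\subsection{Proofs of Theorems \ref{Thm indep} and \ref{Thm diag}}

\begin{Claim}\label{Claim vanish}
Assume (a) or (b) of Theorem \ref{Thm indep}. Let $W$ be invariant under $A^t$ for some $t\geq1$, and suppose that $(\xi B^k)$ resonates with $A$ on $W$. Then there are $q\geq1$ and $r\geq0$ such that $\xi B^{qj+r}$ vanishes on $W$ for all $j\geq0$.
\end{Claim}
\begin{proof}
Replacing $j$ by $tj$ in \eqref{Eq res seq} and renaming $q$, we have $\xi B^{qj+r}w=\sum_s\eta_sA^{tsj}w$ for $w\in W\otimes\mathbb{C}$. Let $w$ lie in a generalized eigenspace of $A^t$, with eigenvalue $\alpha^t$. Both sides are exponential polynomials in $j$. The roots on the right are of the form $\alpha^{ts}$, and those on the left are of the form $\beta^q$, with $\beta$ an eigenvalue of $B$. In case (b), $B$ preserves the generalized eigenspace, so each such $\beta$ shares an eigenvector with an eigenvalue $\alpha'$ of $A$ satisfying $(\alpha')^t=\alpha^t$. In both cases the two sides have no root in common, so both vanish. Such vectors $w$ span $W\otimes\mathbb{C}$.
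\end{proof}

\noindent\textbf{Proof of Theorem \ref{Thm indep}} Suppose \eqref{Eq check} fails for some $\xi\neq0$. By Claim \ref{Claim vanish}, an entropy subspace lies in $\bigcap_{j\geq0}\ker(\xi B^{qj+r})$. This subspace is proper, rational and $B^q$ invariant, contrary to the hypothesis. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{Thm diag}} Parts (1) and (2) follow from the general statement with $d=2$ and $l=1,2$. For $i>l$ choose any $m_i\not\sim p_i$, and let $B=\operatorname{diag}(m_1,\dots,m_d)$, so that (b) holds. We must check \eqref{Eq check} for $\xi=(c_1,\dots,c_l,0,\dots,0)$ with some $c_i\neq0$.

Let $W=W(\nu,A^t)$ be an entropy subspace. The measure $P_i\nu$ is an ergodic component of $P_i\mu$ under $T_{p_i}^t$, so it has positive entropy. Hence $W\not\subseteq\{w_i=0\}$. Since $W$ is spanned by eigenvectors of $A^t$, it contains a vector $w$ with $w_i\neq0$, and with $w_{i'}=0$ whenever $p_{i'}\neq p_i$. If $(\xi B^k)$ resonated with $A$ on $W$, Claim \ref{Claim vanish} would give
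\[
\sum_{i'\leq l,\ p_{i'}=p_i}c_{i'}w_{i'}\,m_{i'}^{qj+r}=0\quad\text{for all } j\geq0.
\]
This is impossible, because the $m_{i'}$ in the sum are distinct and $c_iw_i\neq0$. \qed

\subsection{Proof of Theorem \ref{Thm pairs}}

\begin{Claim}\label{Claim equiv}
$B$ resonates with $A$ if and only if there are $q\geq1$, a finite set $\Sigma\subset\Z$, and non-zero vectors $\xi,\eta_s\in\Z^d$ such that
\begin{equation}\label{Eq identity}
\xi B^{qj}=\sum_{s\in\Sigma}\eta_sA^{sj}\quad\text{for all } j\geq0.
\end{equation}
\end{Claim}
\begin{proof}
If \eqref{Eq res matrix} holds, then \eqref{Eq identity} has a complex solution with $\xi\neq0$. It is a homogeneous linear system in $(\xi,\eta_s)$ with rational coefficients, so it has an integer solution with $\xi\neq0$. We discard the $s$ with $\eta_s=0$.

Conversely, for any complex polynomial $f$, the identity \eqref{Eq identity} is preserved when we replace $\xi$ by $\xi f(B^q)$ and each $\eta_s$ by $\eta_sf(A^s)$. So we may assume $0\neq\xi\in E(B^q,\beta)$ for some $\beta$. If $\beta^n=1$ for some $n\geq1$, then $\xi\in E(B^{qn},1)\cap E(A^0,1)$ and we are done. Otherwise, apply $f(z)=\prod(z-\gamma)^d$, where $\gamma$ runs over the eigenvalues other than $\beta$ of the matrices $A^s$, $s\in\Sigma$. After this, each $\eta_s$ lies in the generalized $\beta$-eigenspace of $A^s$. These spaces are $A$ invariant. They are linearly independent, because $\alpha^s=\alpha^{s'}=\beta$ with $s\neq s'$ would make $\beta$ a root of unity. The cases $j=0,1$ of \eqref{Eq identity} give $\sum\eta_s(A^s-\beta)=0$. Hence $\eta_s\in E(A^s,\beta)$ for every $s$, and $\xi=\sum\eta_s$ shows that \eqref{Eq res matrix} holds.
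\end{proof}

\noindent\textbf{Proof of part (1)} The only entropy subspace is $\R^d$. If \eqref{Eq check} failed for some $\xi\neq0$, then a non-zero integer multiple of $\xi B^r$ would satisfy \eqref{Eq identity}. By Claim \ref{Claim equiv}, $B$ would resonate with $A$. \qed

\medskip
\noindent\textbf{Proof of part (2)} Write $h=\htop(A)$. Let $\varepsilon>0$ be smaller than $\log|\alpha|$ for every eigenvalue $\alpha$ of $A$ with $|\alpha|>1$. Every ergodic measure of entropy greater than $h-\varepsilon$ has totally positive entropy. Indeed, suppose $W(\nu,A^t)$ is proper. By Kronecker's theorem $A^t$ has an eigenvalue of modulus greater than $1$ on the quotient, so (E1) bounds the entropy of $\nu$ under $A^t$ by $t(h-\varepsilon)$.

Let $\mathcal{N}$ be the set of points whose $B$ orbit does not equidistribute for $\lambda$. We need an ergodic $\mu$ of entropy greater than $h-\varepsilon$ with $\mu(\mathcal{N})>0$. If some eigenvalue of $B$ is a root of unity, then some non-trivial character is periodic under $B$. In this case $\mathcal{N}=\T^d$, and we take $\mu=\lambda$. So assume that $\lambda$ is ergodic for every power $B^n$. Then every $x\notin\mathcal{N}$ also equidistributes for $\lambda$ under $B^n$, since any limit measure of its $B^n$ orbit is $B^n$ invariant and bounded by $n\lambda$.

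Take $q,\xi,\eta_s$ as in \eqref{Eq identity}, and a large integer $m$. Consider the Riesz products
\[
\Phi_n(x)=\prod_{t=0}^{n-1}\Big(1+\frac1{|\Sigma|}\sum_{s\in\Sigma}\cos(2\pi\eta_sA^{mt}x)\Big),\qquad0\leq\Phi_n\leq2^n.
\]
The rational forms that vanish on $E^u$ make up an invariant space with no eigenvalue of modulus greater than $1$. By Kronecker's theorem this space is zero, so no $\eta_s$ vanishes on $E^u$. Thus for large $m$, a sum $\sum_t\chi_tA^{mt}$ with $\chi_t\in\{0\}\cup\{\pm\eta_s:s\in\Sigma\}$ vanishes only if all $\chi_t=0$. To see this, let $t_0$ be the largest index with $\chi_{t_0}\neq0$, multiply by $A^{-mt_0}$, and restrict to $E^u$. It follows that $\nu_n=\Phi_n\lambda$ is a probability measure. All terms in the Fourier expansion of $\Phi_n$ have non-negative coefficients. So for distinct integers $t_s\in[0,n)$,
\[
\int e\Big(\sum_{s\in\Sigma}\eta_sA^{mt_s}x\Big)d\nu_n(x)\geq c_0:=(2|\Sigma|)^{-|\Sigma|}.
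\]

Let $\nu$ be a weak limit point of $\frac1n\sum_{t<n}A^{mt}\nu_n$; it is $A^m$ invariant. By \eqref{Eq identity} we have $\xi B^{qmj}A^{mt}=\sum_s\eta_sA^{m(sj+t)}$. For fixed $j\geq1$, the numbers $sj+t$ are distinct, and they lie in $[0,n)$ for all but boundedly many $t<n$. Hence
\[
\int e(\xi B^{qmj}x)\,d\nu(x)\geq c_0\quad\text{for all } j\geq1.
\]
Averaging over $j$ and using dominated convergence off $\mathcal{N}$, we get $\nu(\mathcal{N})\geq c_0$. Note that $c_0$ does not depend on $m$.

Next, let $\mathcal{R}$ be a finite partition of $\T^d$ with $\nu$ null boundaries and sufficiently small diameter $\delta$. Two points in one atom of $\bigvee_{t<n}A^{-mt}\mathcal{R}$ differ by a vector $z$ with $|A^{mt}z|\leq\delta$ for all $0\leq t<n$. So each atom has Lebesgue measure at most $C_me^{-nmh}$. Since $\nu_n\leq2^n\lambda$, this partition has $\nu_n$ entropy at least $n(mh-\log2)-\log C_m$. By Misiurewicz's averaging argument (see the proof of \cite[Theorem 8.6]{Walters}), the entropy of $\nu$ under $A^m$ is at least $mh-\log2$.

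Every ergodic component of $\nu$ has entropy at most $mh$. So the components of entropy at most $m(h-\varepsilon)$ have total weight at most $\log2/(m\varepsilon)$. Take $m$ so large that this is less than $c_0$. Then some component $\nu'$ has entropy greater than $m(h-\varepsilon)$ and satisfies $\nu'(\mathcal{N})>0$. The measure $\mu=\frac1m\sum_{i<m}A^i\nu'$ is invariant and ergodic under $A$, has entropy greater than $h-\varepsilon$, and satisfies $\mu(\mathcal{N})>0$. \qed

\end{document}
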